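# Short proofs of the query bounds for noisy Bayesian active learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naghshvar, Javidi and Chaudhuri bounded, from above and below, the expected number of noisy queries needed to identify one of $M$ functions. We give short, self-contained proofs of both theorems, under the same hypotheses and with better constants. The upper bound follows from Jensen's inequality and a telescoping sum. It needs no optional stopping and no gluing of submartingales. The lower bound needs no dynamic programming and no reduction to binary hypothesis testing. The same arguments also remove the $\log\log$ terms from the lower bound and, for sample-rich classes, from the upper bound.

## 1. Introduction

### The problem

Logarithms are to base 2, $M\ge2$, and $0<\epsilon<1$. Functions $h_1,\dots,h_M$ map a sample space to a finite label set, and an unknown index $\theta$ is uniform on $\{1,\dots,M\}$. A query $x$ returns a fresh observation with density $f_{h_\theta(x)}$.

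A strategy queries adaptively, stops at a time $\tau$, and guesses $\theta$. Let $T^*$ be the infimum of $\mathbb E\tau$ over strategies with error probability at most $\epsilon$. Put

$$C=\min_g\max_l D(f_l\|g),\qquad C_1=\max_{k,l}D(f_k\|f_l),\qquad C_2=\max_{k,l}\sup_y\frac{f_k(y)}{f_l(y)}.$$

As in [1], assume $C>0$ and $C_2<\infty$. Then $C\le C_1\le\log C_2\le C_2$.

For a belief $\rho$ and a query $x$, write

$$q_i=f_{h_i(x)},\qquad q=\sum_j\rho_jq_j,\qquad q_{-i}=\sum_{j\ne i}\frac{\rho_j}{1-\rho_i}\,q_j .$$

The extrinsic Jensen–Shannon divergence is $\mathrm{EJS}(\rho,x)=\sum_i\rho_iD(q_i\|q_{-i})$. The *EJS policy* maximizes it at every step, stops when some posterior probability reaches $1-\epsilon$, and guesses a most likely index.

The main results of [1] are its Theorem 2 (parts (i) and (ii) below) and its Theorem 1 (part (iii)).

**Theorem (Naghshvar–Javidi–Chaudhuri).** *Let $K_0=\max\{\log M,\log\frac1\epsilon\}$ and $\ell=\log\frac4\epsilon$.*

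*(i) If every belief admits a query with $\mathrm{EJS}\ge\alpha>0$, then*

$$T^*\le\frac{\log M+\max\{\log\log M,\log\frac1\epsilon\}+4C_2}{\alpha}.\tag{1}$$

*(ii) If, in addition, every belief with $\max_i\rho_i\ge K_0/(1+K_0)$ admits a query with $\mathrm{EJS}\ge\beta>\alpha$, then*

$$T^*\le\frac{\log M+\log K_0}{\alpha}+\frac{\log\frac1\epsilon}{\beta}+\frac{3(4C_2)^2}{\alpha\beta}.\tag{2}$$

*The EJS policy achieves both bounds.*

*(iii) For every function class,*

$$T^*\ge\left[\frac{(1-\frac3\ell-\frac\epsilon2\log\frac1\epsilon)\log M-2}{C}+\frac{\log\frac{1-\epsilon}\epsilon-2\log\ell-\log C_2-4}{C_1}\right]^+.\tag{3}$$

### Previous proofs

**Upper bound.** The difficulty in (2) is that the belief can cross the threshold between the two rates many times. The proof in [1] follows the average log-odds, bounds its jumps in three lemmas, and then imports a two-rate hitting-time lemma from Naghshvar, Javidi and Wigger [2, Lemma 8]. That lemma goes back to Burnashev and Zigangirov [3]. It is proved by gluing two submartingales with a tuned correction term, checking the crossing cases, and applying optional stopping. This is the simplest earlier proof of (2) that I know.

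Sharper two-rate analyses exist when the drift is bounded below *under each hypothesis separately*. The hypothesis of (2) bounds only the posterior average of these drifts.

- Naghshvar and Javidi [4, Lemma 4] obtain, in that setting, the additive term $\log(eC_2)$ that also appears below. I claim no novelty for this constant. Their proof is in a supplement that I have not consulted.
- Yang, Pan, Antonini and Wesel [5] optimize the gluing for binary channels.
- Yavas [6] counts returns below the threshold using ruin probabilities, for binary-input symmetric channels.

**Lower bound.** Inequality (3) is a form of Burnashev's converse [7], and [1] proves it by dynamic programming. The simplest proof of such a bound that I know is by Berlin, Nakiboğlu, Rimoldi and Telatar [8]; see [9, Theorem 6] for sharper constants.

They split time when the largest posterior first reaches $1-\delta$. Before the split they use capacity and Fano's inequality. After it they construct a history-dependent partition of the hypotheses into two sufficiently heavy sets, prove a converse for binary sequential testing, and average over histories.

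### What is new

- **Upper bound.** Lemma 1 bounds the total EJS divergence that *any* strategy collects below a given confidence level, counting all visits at once. Two applications of it give (2). It replaces the jump estimates for the average log-odds, the hitting-time lemma, and optional stopping.
- **Lower bound.** We keep the split and the first half of [8]. Their second half is replaced by Lemma 2, which is one drift computation and Jensen's inequality.
- **A by-product.** Section 5 gives a converse with no $\log\log$ term. That section is not needed for (1)–(3).

The basic ingredients are known. The interpretation of EJS as a drift comes from [1, 2]. The inverse odds of the true hypothesis are a classical potential in noisy search, used for example by Nowak [10]. Continuing a concave function by its tangent is a standard device for occupation estimates. A potential with the same averaged drift as the one in Lemma 2 appears in Yavas's converse [11].

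## 2. One step of Bayes' rule

Fix a strategy, and let it continue querying arbitrarily after it stops. Let $\mathcal F_t$ be generated by its private randomness and the first $t$ observations. Let $\mathcal G_t$ be generated by $\mathcal F_t$ and $\theta$. Write $\rho(t)$ for the posterior and $x_t$ for the next query, and set

$$p_t=\rho_\theta(t),\qquad m_t=\max_i\rho_i(t),\qquad R_t=\frac{m_t}{1-m_t},\qquad J_t=\mathrm{EJS}(\rho(t),x_t).$$

At a finite $\mathcal F$-stopping time $\sigma$, the best guess has error probability $\mathbb E[1-m_\sigma]$.

Form $q_i,q,q_{-i}$ from $\rho(t)$ and $x_t$. Given $\mathcal G_t$, the next observation $Y$ has density $q_\theta$, and Bayes' rule says

$$p_{t+1}=p_t\,\frac{q_\theta(Y)}{q(Y)},\qquad 1-p_{t+1}=(1-p_t)\,\frac{q_{-\theta}(Y)}{q(Y)}.\tag{4}$$

All mixtures of the $f_l$ have the same support, and the ratio of any two lies in $[1/C_2,C_2]$. In particular, $p_t$ is bounded away from 0 and 1 for each fixed $t$. By convexity $D(q_i\|q_{-i})\le C_1$, so $0\le\mathrm{EJS}\le C_1$.

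## 3. The upper bound

**Lemma 1.** *For every strategy and every $a\ge1$,*

$$\mathbb E\sum_{t\ge0}J_t\,\mathbf 1\{R_t\le a\}\le\log(eC_2Ma).$$

*Proof.* Let $Z_t=(1-p_t)/p_t$. By (4), $Z_{t+1}=Z_t\,q_{-\theta}(Y)/q_\theta(Y)$. Hence

$$\mathbb E[Z_{t+1}\mid\mathcal G_t]=Z_t,\qquad Z_{t+1}\ge Z_t/C_2,\qquad \mathbb E[\log Z_t-\log Z_{t+1}\mid\mathcal F_t]=J_t .$$

Put $b=1/(aC_2)$. Let $\psi$ equal $\log$ on $[b,\infty)$, and continue it on $[0,b]$ by its tangent at $b$. Then $\psi$ is concave and $\psi\ge\psi(0)=\log(b/e)$. Jensen's inequality, applied given $\mathcal G_t$, shows that

$$\Delta_t:=\mathbb E[\psi(Z_t)-\psi(Z_{t+1})\mid\mathcal F_t]\ge0 .$$

If $R_t\le a$, then $Z_t\ge1/a$ whatever $\theta$ is. Both $Z_t$ and $Z_{t+1}$ are then at least $b$, so $\Delta_t=J_t$. Therefore, for every $n$,

$$\mathbb E\sum_{t<n}J_t\mathbf 1\{R_t\le a\}\le\mathbb E\sum_{t<n}\Delta_t=\log(M-1)-\mathbb E\psi(Z_n)\le\log\frac{eM}{b}.$$

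Let $n\to\infty$. ∎

**Theorem A.** *Let $K\ge1$, $0<\alpha\le\beta$, and $\tau=\inf\{t:m_t\ge1-\epsilon\}$. Suppose that for all $t<\tau$ we have $J_t\ge\alpha$, and $J_t\ge\beta$ if $R_t>K$. Then*

$$\mathbb E\tau\le\frac{\log M+\log K+\log(eC_2)}{\alpha}+\frac{\log\frac1\epsilon-\log K}{\beta}.\tag{5}$$

*Proof.* For every $t$,

$$\mathbf 1\{t<\tau\}\le\frac1\beta\,J_t\mathbf 1\{R_t\le1/\epsilon\}+\Big(\frac1\alpha-\frac1\beta\Big)J_t\mathbf 1\{R_t\le K\}.$$

Indeed, the right side is nonnegative. If $t<\tau$, then $R_t\le1/\epsilon$, so the right side is $J_t/\alpha\ge1$ when $R_t\le K$, and $J_t/\beta\ge1$ otherwise.

Sum over $t$, take expectations, and apply Lemma 1 twice:

$$\mathbb E\tau\le\frac1\beta\log\frac{eC_2M}{\epsilon}+\Big(\frac1\alpha-\frac1\beta\Big)\log(eC_2MK).$$

This is (5). ∎

**Proof of (1) and (2).** Apply Theorem A to the EJS policy. It stops almost surely, and its error probability is $\mathbb E[1-m_\tau]\le\epsilon$. Since $1+\ln u\le u$, we have $\log(eC_2)\le2C_2$.

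For (1), take $\beta=\alpha$ and $K=1$.

For (2), take $K=K_0\ge1$ and discard the term $-(\log K)/\beta$. Since $\beta\le C_1\le C_2$, we have $\log(eC_2)/\alpha\le2C_2^2/(\alpha\beta)$. This gives (2), with $2C_2^2$ in place of $48C_2^2$. ∎

## 4. The lower bound

Fix a strategy with error probability at most $\epsilon$, so that $\mathbb E[1-m_\tau]\le\epsilon$. We may assume $\mathbb E\tau<\infty$.

We use the usual summation of drifts. Let $\sigma_1\le\sigma_2$ be integrable stopping times of a filtration $(\mathcal A_t)$. If a process $V$ has bounded increments and $\mathbb E[V_{t+1}-V_t\mid\mathcal A_t]\le c$, then

$$\mathbb E[V_{\sigma_2}-V_{\sigma_1}]\le c\,\mathbb E[\sigma_2-\sigma_1].\tag{6}$$

To see this, take expectations term by term in $\sum_t(V_{t+1}-V_t)\mathbf 1\{\sigma_1\le t<\sigma_2\}$. The process $V$ need not be adapted.

**Lemma 2.** *Let $0<\delta\le\frac12$. If $\sigma\le\tau$ is a $\mathcal G$-stopping time with $p_t<1-\delta$ for all $t<\sigma$, then*

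$$C_1\,\mathbb E[\tau-\sigma]\ge\log\frac{\delta}{2C_2\epsilon}.$$

*Proof.* Let $V_t=-\log(1-p_t)$. By (4),

$$\mathbb E[V_{t+1}-V_t\mid\mathcal G_t]=D(q_\theta\|q_{-\theta})-D(q_\theta\|q)\le C_1 .$$

One step shrinks $1-p_t$ by a factor of at most $C_2$, and $1-p_0\ge\frac12$. So $V_\sigma\le\log(C_2/\delta)$. At the other end,

$$\mathbb E[1-p_\tau]=\mathbb E\Big[1-\sum_i\rho_i(\tau)^2\Big]\le\mathbb E[1-m_\tau^2]\le2\epsilon .$$

By Jensen's inequality, $\mathbb EV_\tau\ge\log\frac1{2\epsilon}$. Now apply (6). ∎

**Theorem B.** *For every $0<\delta\le\frac12$,*

$$T^*\ge\frac{(1-\delta-\epsilon)\log M-1}{C}+\frac{\log\frac1\epsilon-\log\frac1\delta-\log C_2-1}{C_1}.\tag{7}$$

*Proof.* Let $\sigma=\tau\wedge\inf\{t:m_t\ge1-\delta\}$. By Lemma 2, $\mathbb E[\tau-\sigma]$ is at least the second term of (7).

Let $g$ attain the minimum defining $C$. By (4),

$$\mathbb E[\log p_{t+1}-\log p_t\mid\mathcal F_t]=\sum_i\rho_iD(q_i\|g)-D(q\|g)\le C .$$

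So (6) gives

$$C\,\mathbb E\sigma\ge\log M+\mathbb E\log p_\sigma=\log M-H(\theta\mid\mathcal F_\sigma).$$

Since $1-m_\sigma\le\delta+(1-m_\tau)$, the best guess at time $\sigma$ errs with probability at most $\delta+\epsilon$. Fano's inequality gives $H(\theta\mid\mathcal F_\sigma)\le1+(\delta+\epsilon)\log M$. Hence $\mathbb E\sigma$ is at least the first term of (7). ∎

**Proof of (3).** Take $\delta=1/\ell<\frac12$. The function $\epsilon\log\frac4\epsilon$ increases on $(0,1]$ to the value 2, so $\epsilon\le2/\ell$ and $\delta+\epsilon\le3/\ell$. Each numerator in (7) is therefore at least the corresponding numerator in (3). Finally, $T^*\ge0$. ∎

This completes the proof of both theorems of [1].

## 5. A by-product: removing the log log terms

Call the class *sample-rich* if every nonconstant assignment of labels to $h_1,\dots,h_M$ is realized by some query. This case is variable-length coding of $M$ messages with feedback.

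**Theorem C.** *For every class,*

$$T^*\ge\frac{(1-\epsilon)\log M-\log(4e)}{C}+\frac{\log\frac1\epsilon-\log(4C_2)}{C_1}.\tag{8}$$

*For a sample-rich class, the EJS policy satisfies*

$$\mathbb E\tau\le\frac{\log M+\log(eC_2)}{C}+\frac{\log\frac1\epsilon+\log e}{C_1}.\tag{9}$$

Thus, for sample-rich classes with $\epsilon\log M\le1$,

$$T^*=\frac{\log M}{C}+\frac{\log(1/\epsilon)}{C_1}+O(1),$$

where the constant depends only on the noise.

Upper bounds of the form (9) are already known; see for example [5, 6]. I have not found a converse with a constant remainder in the literature. The expansion of Yavas [11, Theorem 1] has remainder $o(\log\frac1\epsilon)$ in this range. It also determines the second-order term for fixed $\epsilon$, which (8) does not.

The proof uses two classical facts.

- **Capacity theorem [12].** The minimum defining $C$ is attained by a mixture $g=\sum_l\pi_lf_l$ with $\sum_l\pi_lD(f_l\|g)=C$.
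- **Ville's inequality.** A nonnegative martingale with $N_0=1$ satisfies $\mathbb P(\sup_tN_t\ge u)\le1/u$ for all $u>0$.

*Proof of (8).* We split at a time that the learner cannot observe:

$$\sigma=\tau\wedge\inf\{t:p_t\ge\tfrac12\}.$$

By Lemma 2 with $\delta=\frac12$, $\mathbb E[\tau-\sigma]$ is at least the second term of (8).

Define $N_0=1$ and $N_{t+1}=N_t\,g(Y)/q(Y)$. This is a positive $\mathcal F$-martingale, so Ville's inequality gives

$$\mathbb E\log N_\sigma\le\mathbb E\log\sup_tN_t\le\int_0^\infty2^{-s}\,ds=\log e .$$

By (4), the process $\log(Mp_t/N_t)$ starts at 0 and has bounded increments $\log(q_\theta(Y)/g(Y))$. Their mean given $\mathcal G_t$ is $D(q_\theta\|g)\le C$. So (6) gives

$$C\,\mathbb E\sigma\ge\log M+\mathbb E\log p_\sigma-\log e .$$

Either $\sigma=\tau$ or $p_\sigma\ge\frac12$, and in both cases $p_\sigma\ge p_\tau/2$. Fano's inequality at time $\tau$ now gives $\mathbb E\log p_\sigma\ge-2-\epsilon\log M$. Hence $\mathbb E\sigma$ is at least the first term of (8). ∎

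*Proof of (9).* We first repeat the argument of [1, Proposition 2]. Label the functions independently according to $\pi$. Given the label of $h_i$, the mean of $q_{-i}$ is $g$, so by convexity the mean EJS is at least $C$. Constant labelings have EJS zero, and hence $J_t\ge C$.

Next choose labels $k,l$ with $D(f_k\|f_l)=C_1$. Giving a most likely function the label $k$, and all others the label $l$, shows that $J_t\ge m_tC_1$.

Put $w=1/C-1/C_1\ge0$. Since $1/m_t=1+1/R_t$, for $t<\tau$ we have

$$\frac1{J_t}\le\frac1{C_1}+\min\Big\{w,\frac1{C_1R_t}\Big\}=\frac{\mathbf 1\{R_t\le1/\epsilon\}}{C_1}+\int_0^w\mathbf 1\Big\{R_t\le\frac1{C_1u}\Big\}\,du .$$

Multiply by $J_t$, sum over $t<\tau$, and take expectations. Lemma 1, with $a=1/\epsilon$ and with $a=\max\{1,1/(C_1u)\}$, gives

$$\mathbb E\tau\le\frac{\log(eC_2M/\epsilon)}{C_1}+w\log(eC_2M)+\int_0^{1/C_1}\log\frac1{C_1u}\,du .$$

The last integral equals $(\log e)/C_1$, which gives (9). ∎
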